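# Sharp Bahadur remainders for functional and high-dimensional quantile regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the order of the Bahadur remainder for penalized quantile regression in a Hilbert space, with or without convolution smoothing. Let $D$ be the effective dimension. Under a fourth-moment condition, linear functionals of the estimator are asymptotically normal when $D^2=o(n)$, and this condition cannot be weakened. This improves the functional Bahadur representation of Sang, Shang and Du. In linear quantile regression with $p$ regressors, it replaces the known conditions $p^3=o(n)$ (unsmoothed, up to logarithms) and $p^{8/3}=o(n)$ (smoothed) by $p^2=o(n)$. The main tool is an exact finite-sample orthogonality identity for the fitted scores.

## 1. Setting and previous results

Let $\mathcal H$ be a separable Hilbert space on which each covariate value $x$ defines a continuous linear functional $\theta\mapsto\theta(x)$. We observe $n$ i.i.d. copies of $(X,Y)$, where
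$$Y=\theta_0(X)+\varepsilon,\qquad P(\varepsilon\le0\mid X)=\tau\in(0,1).$$
Let $\ell_0(e)=e(\tau-1\{e<0\})$. For $h>0$ let $\ell_h=\ell_0*k_h$, where $k_h=h^{-1}k(\cdot/h)$. Write $K_h(t)=\int_{-\infty}^tk_h$ and $K_0(t)=1\{t\ge0\}$. For a bounded nonnegative symmetric bilinear form $J$ and $\lambda,h\ge0$, define
$$\hat\theta\in\arg\min_\theta\ \frac1n\sum_{i=1}^n\ell_h(Y_i-\theta(X_i))+\frac\lambda2J(\theta,\theta).$$
If there are several minimizers, we take the one of least $\mathcal H$-norm. Everything may depend on $n$ except $\tau$ and the constants $L,L'\ge1$ in the following assumptions.

- **(A1)** The conditional density $f(\cdot\mid X)$ of $\varepsilon$ is $L'$-Lipschitz, at most $L$, and at least $1/L$ on $[-2/L,2/L]$.
- **(A2)** $\|u(X)\|_4\le L\|u(X)\|_2<\infty$ for all $u\in\mathcal H$, where $\|\cdot\|_q$ is the $L^q$ norm.
- **(A3)** $k$ is an even continuous probability density with $\int t^2k(t)\,dt\le L$ and $(1+|t|)k(t)\le L$.

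As in [1], we use the inner product
$$\langle u,v\rangle=E[f(0\mid X)u(X)v(X)]+\lambda J(u,v),$$
and assume that its norm $\|\cdot\|$ induces the topology of $\mathcal H$. Define $Z$ and $W$ by $\langle Z,u\rangle=u(X)$ and $\langle Wu,v\rangle=\lambda J(u,v)$. The score and the **Bahadur remainder** are
$$S_n=\frac1n\sum_i\{K_h(-\varepsilon_i)-\tau\}Z_i+W\theta_0,\qquad \mathcal R=\hat\theta-\theta_0+S_n .$$
Put $\Sigma=E[Z\otimes Z]$ and
$$D=\max(1,E\|Z\|^2),\qquad d=\sqrt{D/n},\qquad r=d+\|W\theta_0\|+h^2 .$$
Here $\|W\theta_0\|^2\le\lambda J(\theta_0,\theta_0)$. Let $\eta=\operatorname{ess\,sup}|(f*k_h)(0\mid X)-f(0\mid X)|$, with $f*k_0=f$. Then $\eta=O(h)$, and $\eta=O(h^2)$ if $f''$ is bounded.

### Functional linear quantile regression

Here $\theta(X)=\alpha+\int\beta X$ with $\beta\in H^m[0,1]$, and $J(\theta,\theta)=\int(\beta^{(m)})^2$. For nonnegative kernels, the assumptions of Sang, Shang and Du [1] imply (A1)–(A3) and $D\asymp\lambda^{-1/(2l)}$, where $l>1/2$ is their eigenvalue exponent. Their main result, Theorem 3.3, gives $\|\mathcal R\|=O_P(a_n)$ with
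$$a_n=\frac{D^{a+3/2-1/(4m)}\,r_n\log n\sqrt{\log\log n}}{h\sqrt n}+\frac{r_n^2}{h},\qquad r_n=d+\sqrt\lambda. \tag{1}$$
Here $a\ge0$ measures the growth of the eigenfunctions. I know of no sharper result for this estimator.

For a kernel of order $s+1$, that theorem requires $h^{s+1}=O(\sqrt\lambda)$ and $D=o(\sqrt n\,h^2)$. A convex loss forces $s=1$. The conditions then exclude the rate-optimal choice $\lambda\asymp n^{-2l/(2l+1)}$. They also contradict the condition $\sqrt n\,h^2\to0$ needed for the limit theorems of [1].

### Linear quantile regression

Here $\mathcal H=\mathbb R^p$, $\lambda=0$ and $D\asymp p$.

- For $h=0$, the known remainder is $(p/n)^{3/4}$ up to logarithms [4, 6]. Normality of linear contrasts is known for $p^3=o(n)$, again up to logarithms [2, 3, 4].
- For the smoothed estimator with sub-Gaussian design and suitable bandwidth, He, Pan, Tan and Zhou [5] obtain the remainder $p/(n\sqrt h)+h^{3/2}\sqrt{p/n}+h^4$. They obtain normality for $p^{8/3}=o(n)$.

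Weaker growth conditions are known for locally supported bases [7]. Those designs do not satisfy (A2) with a fixed $L$.

## 2. New results

Assume (A1)–(A3) and $r\to0$ throughout. For a deterministic bounded linear map $A=A_n$ from $(\mathcal H,\|\cdot\|)$ into a Hilbert space, let $\sigma_A^2=E\|AZ\|^2$. The random part of $AS_n$ has size $\sigma_A/\sqrt n$.

**Theorem 1.** Let $h_*=\min(h,n^{-1/4})$. For every such $A$ with $\sigma_A>0$,
$$\|A\mathcal R\|=O_P\left(\sigma_A\Big\{\frac{r}{\sqrt{n(h_*+r)}}+r^2\Big\}+\min(\sigma_A,\|A\|)\,\eta r\right).$$
If (A2) holds with $\|\cdot\|_6$ in place of $\|\cdot\|_4$, then $h_*$ can be replaced by $h$.

The theorem has no lower bound on $h$, no eigenfunction condition and no logarithms. With $A=\mathrm{Id}$ and sixth moments, its first term is smaller than the first term of (1) by a factor of at least $D^{3/4}h^{-1/2}$. With $h=0$, $l\ge1$ and the rate-optimal $\lambda$, fourth moments give $\|\mathcal R\|=O_P(n^{-3l/(4l+2)})$.

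**Corollary 2.** Suppose $D^2=o(n)$ and $h+\|W\theta_0\|=o(n^{-1/4})$. For any deterministic $v=v_n$ with $Ev(X)^2>0$,
$$\frac{\sqrt n\,\langle v,\hat\theta-\theta_0+W\theta_0\rangle}{\sqrt{\tau(1-\tau)Ev(X)^2}}\ \Rightarrow\ N(0,1).$$

In the functional model, this covers $\hat\beta(t)$ and fitted quantiles at the rate-optimal $\lambda$, for every $l>1/2$. For ordinary linear quantile regression, the only growth condition is $p^2=o(n)$.

**Theorem 3.** Suppose the design is sub-Gaussian: $\|u(X)\|_{\psi_2}\le L\|u(X)\|_2$ for all $u$. Put $b_n=r^2\sqrt{\log(1/r)}+\eta r$. Then
$$\|\mathcal R\|=O_P\Big(\frac{dr}{\sqrt{h+r}}+b_n\Big).$$
If a deterministic subset $\mathcal V$ of the unit ball has a $1/n$-net of size $n^{O(1)}$, then
$$\sup_{v\in\mathcal V}|\langle v,\mathcal R\rangle|=O_P\Big(\frac{r(\log n)^{3/2}}{\sqrt{n(h+r)}}+b_n\Big).$$

For the lower bounds we use the following **Gaussian model**.

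- $\tau=1/2$ and $\theta_0=0$.
- $\theta(X)=\alpha+\beta(X)$, where $\beta\mapsto\beta(X)$ is a centered Gaussian process and $\alpha$ is unpenalized.
- $\varepsilon$ is independent of $X$. Its density $f$ is fixed, satisfies (A1), and has $f(0)=1$ and bounded $f''$.
- $h^2=o(d)$, and $\operatorname{tr}\Sigma^2\ge c_0D$ for a constant $c_0>0$.

The trace condition holds in both examples. In the linear model $\Sigma=\mathrm{Id}$. In the functional model the eigenvalues of $\Sigma$ are $\asymp(1+\lambda\nu^{2l})^{-1}$.

Write $U_n\gtrsim_Pt_n$ if $\liminf P(U_n\ge ct_n)>0$ for some $c>0$. Put $\delta_n=d/\sqrt{n(h+d)}$.

**Theorem 4.** In the Gaussian model:

**(a)** $\|\mathcal R\|\gtrsim_Pd^2/\sqrt{h+d}$.

**(b)** If $D(h+d)\to0$, then $\|A\mathcal R\|\gtrsim_P\sigma_A\delta_n$ for every $A$.

**(c)** If $\liminf D(h+d)>0$, there is an $f$ for which the intercept component satisfies $|\mathcal R_\alpha|\gtrsim_PD/n$. If $\liminf D^2/n>0$ and $h=o(n^{-1/4})$, there is an $f$ for which the conclusion of Corollary 2 fails for $\hat\alpha$.

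In this model, Theorem 3 gives $O_P(d^2/\sqrt{h+d})$, which matches (a). In particular, the unsmoothed remainder has order exactly $(D/n)^{3/4}$. Theorem 1 gives $O_P(\sigma_A(\delta_n+d^2))$, and $d^2/\delta_n=\sqrt{D(h+d)}$. Parts (b) and (c) therefore show that each term is needed wherever it dominates.

All results concern a fixed $\tau$ and hold in probability. Remark 7 treats the higher-order kernels also allowed in [1].

## 3. Preliminaries

Write $\mathbb P_n$ for the sample average and $\mathbb P$ for expectation over a new observation. Constants $c,C$ depend only on $L$ and $c_0$, and $C_\gamma$ also depends on $\gamma$. Constants implicit in $O$ and $\lesssim$ may depend on other fixed quantities, including $L'$.

By (A1) and (A2), $\|u(X)\|_4\le C\|u\|$. Expanding in an orthonormal basis and using Minkowski's inequality gives $E\|AZ\|^4\le L^4\sigma_A^4$. The analogous bound holds for sixth moments when these are assumed.

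Let $\hat u=\hat\theta-\theta_0$ and $g(e,t)=K_h(t-e)-K_h(-e)$. Define
$$\Delta(u)=(\mathbb P_n-\mathbb P)[g(\varepsilon,u(X))Z],\qquad B(u)=\mathbb P[\{g(\varepsilon,u(X))-f(0\mid X)u(X)\}Z].$$
The conditional mean $E[g(\varepsilon,t)\mid X]=\int_0^t(f*k_h)(s\mid X)\,ds$ differs from $f(0\mid X)t$ by at most $\eta|t|+L't^2/2$. Duality and Cauchy–Schwarz give
$$\|AB(u)\|\lesssim\min(\sigma_A,\|A\|)\,(\eta+\|u\|)\|u\|. \tag{2}$$

**Lemma 5.** Let $V$ be a Hilbert-valued function of $(X,\varepsilon)$. Let $\phi:\mathbb R\to\mathbb R$, which may depend on $(X,\varepsilon)$, be 1-Lipschitz with $\phi(0)=0$. Then
$$E\sup_{\|u\|\le\rho}\|(\mathbb P_n-\mathbb P)[\phi(u(X))V]\|\le8\rho\sqrt{E[\|Z\|^2\|V\|^2]/n}.$$

*Proof.* By Gaussian symmetrization, the left side is at most
$$\frac{\sqrt{2\pi}}nE\sup_{\|u\|\le\rho,\ \|v\|\le1}\sum_iN_i\phi_i(u(X_i))\langle V_i,v\rangle,$$
where the $N_i$ are independent standard normals. The squared increment of the $i$th coefficient is at most
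$$2\|V_i\|^2\langle Z_i,u-u'\rangle^2+2\rho^2\|Z_i\|^2\langle V_i,v-v'\rangle^2 .$$
Given the data, apply the Sudakov–Fernique inequality with the comparison process
$$\sqrt2\sum_i\{N_i'\|V_i\|\langle Z_i,u\rangle+\rho N_i''\|Z_i\|\langle V_i,v\rangle\}.$$
Its expected supremum is at most $2\sqrt2\rho(\sum_i\|Z_i\|^2\|V_i\|^2)^{1/2}$. ∎

**Lemma 6.** A minimizer exists with probability tending to one, and $\|\hat u\|=O_P(r)$.

*Proof.* Since $k$ is even, $E[K_h(-\varepsilon)\mid X]-\tau=O(h^2)$, so $\|ES_n\|\lesssim r$. The population objective has gradient $ES_n+u+B(u)$ at $\theta_0+u$. By (2), for large fixed $M$ and large $n$, its increase from $\theta_0$ is at least $(Mr)^2/4$ on the sphere $\|u\|=Mr$.

By Lemma 5 with $V=1$, the empirical increase differs from this by at most $8Mrd$ in expected supremum. It is therefore positive on the sphere with probability at least $1-32/M$. On that event, convexity and weak compactness show that minimizers exist and lie in the ball. ∎

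**Reduction to a smooth problem.** Fix $n$ and add $\iota\|\theta\|_{\mathcal H}^2$ to the objective. As $\iota\downarrow0$, the new minimizer converges to the least-norm minimizer whenever minimizers exist.

If $h=0$, also replace $h$ by $h'>0$. Since $\sup|\ell_{h'}-\ell_0|=O(h')$, strong convexity gives convergence of the minimizers as $h'\downarrow0$ for fixed $\iota$. The score converges almost surely, and $r$ and $\eta$ converge.

Now choose $\iota_n$, and then $h'_n$, small enough. The change in $\mathcal R$ and the gradient of the added term at the minimizer are then $o_P(t_n)$, for any prescribed $t_n>0$. We may thus assume that $h>0$ and that the penalty is strongly convex, and we omit these errors.

The first-order condition reads $S_n+\mathbb P_n[g(\varepsilon,\hat u(X))Z]+W\hat u=0$. Since $u=\mathbb P[f(0\mid X)u(X)Z]+Wu$ for every $u$, we get
$$\mathcal R=-\Delta(\hat u)-B(\hat u). \tag{3}$$

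**Remark 7 (signed kernels).** Under the hypotheses of [1, Theorem 3.3], take the stationary point with $\|\hat u\|=O_P(r_n)$ supplied by [1, Theorem 3.2]. Relations (2) and (3) still hold, and $g(e,\cdot)$ is $O(1/h)$-Lipschitz. Lemma 5 gives
$$\|\mathcal R\|=O_P\big(r_nD/(h\sqrt n)+r_n^2+\eta r_n\big).$$
Those hypotheses give $\eta=o(h^s)$ and $h^{s+1}=O(r_n)$. Hence $\|\mathcal R\|=o_P(a_n)$ for every kernel allowed in [1].

**Localization.** Fix $0<\gamma\le1/L$ and let $I=[-\gamma,\gamma]$. For a function $q(e,t)$ define, suppressing the dependence on $X$,
$$\bar q(t)=\frac{\int_Iq(e,t)f(e\mid X)\,de}{\int_If(e\mid X)\,de},\qquad q^c(e,t)=1_I(e)\{q(e,t)-\bar q(t)\}.$$
Put $T(u)=\mathbb P_n[g^c(\varepsilon,u(X))Z]$, which has mean zero for fixed $u$.

Let $\check t$ be $t$ clipped to $[-\gamma/2,\gamma/2]$, and set
$$\phi_0(t)=1_I(e)\bar g(t)+1_{I^c}(e)g(e,\check t),\qquad \phi_1(t)=\min(1,4t^2/\gamma^2).$$
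Both functions vanish at $0$. They are $C_\gamma$-Lipschitz, because $|\bar g'|\le L^2/(2\gamma)$ and $k_h(x)\le L/|x|$. Also
$$|g-g^c-\phi_0|\le\phi_1. \tag{4}$$
Apply Lemma 5 to $(\phi_0,AZ)$ and to $(\phi_1,\|AZ\|)$. Together with $\mathbb P[\phi_1(u(X))\|AZ\|]\le C_\gamma\sigma_A\|u\|^2$, this gives
$$E\sup_{\|u\|\le\rho}\|A(\Delta-T)(u)\|\le C_\gamma\sigma_A(\rho d+\rho^2). \tag{5}$$

Finally, let $\varphi(t)=t^2/(h+|t|)$. It is 1-Lipschitz and satisfies $\varphi(t)\le\min(|t|,t^2/h)\le2\varphi(t)$. For $x>0$, the ratio $\varphi(xt)/\varphi(t)$ lies between $x$ and $x^2$.

The function $e\mapsto g(e,t)-g(e,t')$ has $L^1$ norm $|t-t'|$ and supremum norm at most $\min(1,L|t-t'|/h)$. This gives the first bound below, and Cauchy–Schwarz gives the second:
$$\int\{g(e,t)-g(e,t')\}^2de\le C\varphi(t-t'),\qquad E[w\,\varphi(u(X))]\le C\|w\|_2\,\varphi(\|u\|). \tag{6}$$

## 4. An exact orthogonality identity

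It remains to control $T(\hat u)$. Taking a supremum over $u$ loses dimension factors, so we work directly at the fitted value.

For one or two indices, the next lemma is an integration-by-parts formula in the spirit of Stein [8] and the second-order Stein formula of Bellec and Zhang [9]. We use the Macchi–Soshnikov theorem [10]: for a symmetric $n\times n$ matrix $0\preceq H\preceq\mathrm{Id}$, there is a random set $\mathcal S\subset\{1,\dots,n\}$ with $P(N\subset\mathcal S)=\det H_N$ for every principal submatrix $H_N$.

**Lemma 8.** Fix $z_1,\dots,z_n\in\mathcal H$, $h>0$, and a strongly convex $C^2$ function $\Phi$ on $\mathcal H$. For $e\in\mathbb R^n$, let $u(e)$ minimize
$$\sum_i\ell_h(e_i-\langle z_i,u\rangle)+\Phi(u),$$
and put $t_i(e)=\langle z_i,u(e)\rangle$. There are laws $Q_e$ of a random set $\mathcal S$, continuous in $e$, with the following property.

Let $N\ne\emptyset$ be an index set. For $i\in N$, let $I_i$ be a compact interval and let $G_i\in C^1(I_i\times\mathbb R)$ vanish on $\partial I_i\times\mathbb R$. Then, for any fixed $(e_j)_{j\notin N}$,
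$$\int_{\prod_{i\in N}I_i}E_{Q_e}\prod_{i\in N}\big[\partial_1G_i+1\{i\in\mathcal S\}\partial_2G_i\big](e_i,t_i(e))\ de_N=0.$$

*Proof.* Put $w_i=k_h(e_i-t_i)\ge0$ and $\Gamma=\sum_iw_iz_i\otimes z_i+\nabla^2\Phi(u(e))$. By the implicit function theorem, $t$ is $C^1$ and
$$\partial t_i/\partial e_j=\langle z_i,\Gamma^{-1}z_j\rangle w_j.$$
This matrix has the same principal minors as
$$H_{ij}=\sqrt{w_iw_j}\,\langle z_i,\Gamma^{-1}z_j\rangle .$$
Since $\Gamma\succeq\sum_iw_iz_i\otimes z_i$, we have $0\preceq H\preceq\mathrm{Id}$. Let $Q_e$ be the associated law. By inclusion–exclusion it is polynomial in $H$, and so continuous in $e$.

The integrand equals
$$\sum_{N'\subset N}\ \prod_{i\in N\setminus N'}\partial_1G_i\ \prod_{i\in N'}\partial_2G_i\ \det H_{N'} .$$
This is the principal-minor expansion of the Jacobian determinant of $e_N\mapsto(F_i)_{i\in N}$, where $F_i(e)=G_i(e_i,t_i(e))$.

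Label $N=\{1,\dots,j\}$. By Stokes' formula, valid for $C^1$ maps by approximation, the integral equals the boundary integral of $F_1\,dF_2\wedge\dots\wedge dF_j$. On a face where $e_i\in\partial I_i$, the function $F_i$ vanishes identically, so the restriction of this form is zero. ∎

To interpret $\mathcal S$, think of the $p$ observations interpolated by an ordinary regression quantile.

Let $\mathcal F$ be the $\sigma$-field generated by all $X_i$ and all $\varepsilon_i1\{|\varepsilon_i|>2\gamma\}$. For a weight $w=w(X)\ge0$, put $[w]=\sqrt{E[w^2\|Z\|^2]/n}$.

**Proposition 9.** Let $u^\circ$ be $\mathcal F$-measurable and let $\rho>0$. On an extension of the probability space there are a random index set $\mathcal S_0$ and variables $\xi_i,\omega_i$, bounded by $C$, with the following properties.

**(i)** On the event $\|\hat u-u^\circ\|\le\rho$,
$$T(\hat u)-T(u^\circ)=\frac1n\sum_i\xi_iZ_i-\frac1n\sum_{i\in\mathcal S_0}\omega_iZ_i .$$

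**(ii)** $E[\prod_{i\in N}\xi_i\mid\mathcal F]=0$ for every $N\ne\emptyset$.

**(iii)** $E\frac1n\sum_{i\in\mathcal S_0}w(X_i)\le C_\gamma\rho[w]$ for every weight $w$.

**(iv)** $E\frac1n\sum_iw(X_i)\xi_i^2\le C\|w\|_2\,\varphi(\rho)+C_\gamma\rho[w]$ for every weight $w$.

*Proof.* Add the convex $C^2$ function $\Lambda(\|u-u^\circ\|^2-\rho^2)_+^3$ to the objective, and call the new minimizer $\tilde u$. Since $|\ell_h'|\le1$, the gradient of the original objective at $u^\circ$ has an $\mathcal F$-measurable bound that holds for all values of the errors. By convexity, a large $\mathcal F$-measurable $\Lambda$ therefore ensures $\|\tilde u-u^\circ\|\le2\rho$ always. Moreover, $\tilde u=\hat u$ whenever $\|\hat u-u^\circ\|\le\rho$.

Put $t_i=\tilde u(X_i)$, $t_i^\circ=u^\circ(X_i)$ and $f_i=f(\cdot\mid X_i)$. Given $\mathcal F$, the penalty is fixed. The errors lying in $[-2\gamma,2\gamma]$ are then independent, with densities proportional to $f_i$. Draw $\mathcal S$ from the law $Q_\varepsilon$ of Lemma 8, and let $\mathcal S_0=\{i\in\mathcal S:\varepsilon_i\in I\}$.

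*Proof of (i) and (ii).* Let $q_i$ be $\mathcal F$-measurable $C^1$ functions with $|q_i|\le1$ and $\int|\partial_tq_i(e,t)|\,de\le2$. On $I\times\mathbb R$ set
$$G_i(e,t)=\int_{-\gamma}^eq_i^c(y,t)f_i(y)\,dy .$$
This function vanishes at $e=\pm\gamma$. It satisfies $\partial_1G_i=q_i^cf_i$ and $|\partial_2G_i|\le4L$. Define
$$\xi_i[q_i]=q_i^c(\varepsilon_i,t_i)+1\{i\in\mathcal S_0\}\frac{\partial_2G_i(\varepsilon_i,t_i)}{f_i(\varepsilon_i)} .$$
The last term is at most $4L^2$ in absolute value. In the conditional expectation of a product of these variables, the densities cancel. Lemma 8 therefore gives
$$E\Big[\prod_{i\in N}\xi_i[q_i]\ \Big|\ \mathcal F\Big]=0. \tag{7}$$
If some $|\varepsilon_i|>2\gamma$ with $i\in N$, the product is identically zero.

Take $q_i(e,t)=g(e,t)-g(e,t_i^\circ)$ and $\xi_i=\xi_i[q_i]$, and let $\omega_i$ be the last term in its definition. This proves (i) and (ii).

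*Proof of (iii).* Choose a smooth $\chi\ge0$ supported in $[-2\gamma,2\gamma]$ with $\chi=1$ on $I$. Put $\zeta_i=\chi'(\varepsilon_i)/f_i(\varepsilon_i)$, so that $|\zeta_i|\le C_\gamma$ and $E[\zeta_i\mid X_i]=0$. Lemma 8 with $N=\{i\}$ and $G_i(e,t)=\chi(e)(t-t_i^\circ)$ gives
$$P(i\in\mathcal S_0\mid\mathcal F)\le L\,E\Big[\frac{\chi(\varepsilon_i)1\{i\in\mathcal S\}}{f_i(\varepsilon_i)}\Bigm|\mathcal F\Big]=-L\,E[\zeta_i\langle Z_i,\tilde u-u^\circ\rangle\mid\mathcal F].$$
Multiply by $w(X_i)/n$, sum over $i$ and take expectations. The result is at most
$$2L\rho\,E\Big\|\frac1n\sum_iw(X_i)\zeta_iZ_i\Big\|\le C_\gamma\rho[w],$$
because the summands are independent and centered.

*Proof of (iv).* Jensen's inequality gives $(q_i^c)^2\le2(q_i^2)^c+4\cdot1_I\,\overline{q_i^2}$. By (6), $\overline{q_i^2}(t)\le C\varphi(t-t_i^\circ)/\gamma$. Hence
$$\xi_i^2\le4\xi_i[q_i^2]+\frac C\gamma1_I(\varepsilon_i)\varphi(t_i-t_i^\circ)+C1\{i\in\mathcal S_0\}.$$
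The first term has conditional mean zero by (7), applied to $q_i^2$. The last is controlled by (iii). For the middle term, Lemma 5, (6) and $P(\varepsilon\in I\mid X)\le2L\gamma$ give
$$E\sup_{\|u\|\le2\rho}\mathbb P_n[w1_I(\varepsilon)\varphi(u(X))]\le C\gamma\|w\|_2\,\varphi(\rho)+16\rho[w].\qquad∎$$

We record three consequences. Normalize $\sigma_A=1$ and let $w=\|AZ\|$, so that $[w]\le Cd$. By (iii),
$$E\Big\|\frac1n\sum_{i\in\mathcal S_0}\omega_iAZ_i\Big\|\le C_\gamma\rho d. \tag{8}$$
By (ii) for pairs, and (iv) with the weight $w^21\{w\le\Theta\}$,
$$E\Big\|\frac1n\sum_i\xi_iAZ_i1\{w(X_i)\le\Theta\}\Big\|^2\le\frac{C\varphi(\rho)+C_\gamma\rho d\,\Theta}{n}. \tag{9}$$
Under sixth moments, Hölder's inequality gives $[w^2]\le Cd$, and so
$$E\Big\|\frac1n\sum_i\xi_iAZ_i\Big\|^2\le\frac{C\varphi(\rho)+C_\gamma\rho d}{n}. \tag{10}$$

## 5. Upper bounds

In this section take $\gamma=1/L$, $u^\circ=0$ and $\rho=Mr$. By Lemma 6, the event $\|\hat u\|\le\rho$ has probability arbitrarily close to one for large $M$ and $n$, and we work on it. For large $n$ we have $\varphi(r)\ge r^2\ge1/n$.

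**Proof of Theorem 1.** Normalize $\sigma_A=1$. By (2), (3), (5), (8) and Proposition 9(i),
$$A\mathcal R=-\frac1n\sum_i\xi_iAZ_i+O_P\big(r^2+\min(1,\|A\|)\eta r\big).$$
Under sixth moments, (10) bounds the sum by $O_P(\sqrt{\varphi(r)/n})$, as claimed.

Under fourth moments, use (9) with $\Theta=Mn^{1/4}$. The truncation changes the sum with probability at most $L^4/M^4$. The sum is therefore $O_P(\sqrt{\varphi(r)/n}+rn^{-3/8})$. If $r\le n^{-1/4}$, then $rn^{-3/8}\le\sqrt2\,r/\sqrt{n(h_*+r)}$. Otherwise $rn^{-3/8}\le r^2$. ∎

**Proof of Corollary 2.** Normalize $Ev(X)^2=1$. The hypotheses give $r=o(n^{-1/4})$. Theorem 1 with $A=\langle v,\cdot\rangle$ yields
$$\sqrt n\langle v,\mathcal R\rangle=O_P\big(\sqrt r+\sqrt n\,r(r+h)\big)=o_P(1).$$
The i.i.d. variables $\{K_h(-\varepsilon_i)-\tau\}v(X_i)$ have mean $O(h^2)=o(n^{-1/2})$, variance $\tau(1-\tau)+O(h)$, and bounded fourth moments. Lyapunov's theorem finishes the proof. ∎

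**Proof of Theorem 3.** We first show that, in norm,
$$\mathcal R=-\frac1n\sum_i\xi_iZ_i+O_P(b_n). \tag{11}$$

*The term $\Delta-T$.* We use the quadratic-process bound of [11, Section 5]. It states that if a class $\mathcal G$ has bounded $\psi_2$ norms and Talagrand functional $\gamma_2(\mathcal G,\psi_2)\lesssim\sqrt D$, with $1\le D\le n$, then $E\sup_{G\in\mathcal G}|(\mathbb P_n-\mathbb P)G^2|\lesssim d$.

Let $\phi,\tilde\phi$ be $O(1)$-Lipschitz and vanish at zero. Consider the two classes
$$\{\rho^{-1}\phi(\rho u(X))\pm\tilde\phi(v(X)):\ \|u\|,\|v\|\le1\}.$$
Their $\psi_2$ increments are $\lesssim\|\Sigma^{1/2}(u-u')\|+\|\Sigma^{1/2}(v-v')\|$. The majorizing measure theorem therefore gives $\gamma_2\lesssim\sqrt{\operatorname{tr}\Sigma}\le\sqrt D$. By polarization,
$$E\sup_{\|u\|\le\rho,\ \|v\|\le1}\big|(\mathbb P_n-\mathbb P)[\phi(u(X))\tilde\phi(v(X))]\big|\lesssim\rho d .$$
Apply this to $(\phi_0,\mathrm{id})$ and $(\phi_1,|\cdot|)$. By (4), $\|(\Delta-T)(\hat u)\|=O_P(r^2)$.

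*The sum over $\mathcal S_0$.* By Proposition 9(iii), $|\mathcal S_0|\le j:=\lceil M'nr^2\rceil$ with probability arbitrarily close to one for large $M'$.

Fix $j$ indices and signs. The vector $V=\sum\pm(Z_i-EZ)$ satisfies $Ee^{\langle V,v\rangle}\le e^{Cj\langle\Sigma v,v\rangle}$ for all $v$. Since $\operatorname{tr}\Sigma\le D$ and $\|\Sigma\|\le L$, the tail inequality of [12] gives
$$P\big(\|V\|>C\sqrt j(\sqrt D+\sqrt x)\big)\le e^{-x}.$$
Take a union bound over the at most $(2en/j)^j$ choices. Convexity extends the bound from signs to bounded coefficients, and $\|EZ\|\le\sqrt L$. Thus
$$\Big\|\frac1n\sum_{i\in\mathcal S_0}\omega_iZ_i\Big\|=O_P\big(r^2\sqrt{\log(1/r)}\big).$$
With (2) and (3), this proves (11). The norm bound follows from (10).

*The supremum.* Passing to the net costs at most $\|\mathcal R\|/n=O_P(r^2)$. With probability tending to one, $|v(X_i)|\le\Theta$ for all $i$ and all $v$ in the net, for some deterministic $\Theta\asymp\sqrt{\log n}$.

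Put $x_{iv}=v(X_i)1\{|v(X_i)|\le\Theta\}$ and $s=\pm c/(\Theta\sqrt{n\varphi(r)})$. Choose $c$ so small that $|sx_{iv}\xi_i|\le1/2$. Since $e^{x-x^2}\le1+x$ for $|x|\le1/2$, Proposition 9(ii) gives
$$E\exp\Big(s\sum_ix_{iv}\xi_i-s^2\Theta^2\sum_i\xi_i^2\Big)\le E\prod_i(1+sx_{iv}\xi_i)=1.$$
This product device goes back to Azuma [13]. By Proposition 9(iv), $s^2\Theta^2\sum_i\xi_i^2=O_P(1)$. Markov's inequality and a union bound give $\max_v|\sum_ix_{iv}\xi_i|=O_P(|s|^{-1}\log n)$. Divide by $n$ and use (11). ∎

## 6. Proof of Theorem 4

In the Gaussian model, $r\sim d$, $\eta=o(d)$ and $\delta_n^2=\varphi(d)/n$. Let
$$u^*=\frac1{2n}\sum_i\operatorname{sign}(\varepsilon_i)Z_i.$$
We have $E\|S_n+u^*\|^2\lesssim hd^2+h^4=o(d^2)$. Theorem 3 therefore gives $\hat u=u^*+o_P(d)$.

For small fixed $\gamma$, define the $\mathcal F$-measurable vector
$$u^\circ=\frac1n\sum_i1\{|\varepsilon_i|>2\gamma\}\big(\tfrac12\operatorname{sign}\varepsilon_i-\mu\big)Z_i,$$
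where $\mu$ is chosen to center the summands. Then $|\mu|\le C\gamma$ and $E\|u^*-u^\circ\|^2\le C\gamma d^2$.

Let $U$ be $u^*$, or $u^\circ$ with at most two summands deleted. It is a sum of independent centered vectors, and $E\|\Sigma^{1/2}U\|^2\ge c\operatorname{tr}\Sigma^2/n\ge cd^2$. A fourth-moment calculation and the Paley–Zygmund inequality give
$$E\|U\|^4\le Cd^4,\qquad P\big(cd\le\|\Sigma^{1/2}U\|\le\|U\|\le Cd\big)\ge c. \tag{12}$$

**Step 1: a lower bound at $u^\circ$.** Normalize $\sigma_A=1$ and put $y_i=g^c(\varepsilon_i,u^\circ(X_i))$. Then $AT(u^\circ)=n^{-1}\sum_iy_iAZ_i$, and the summands are independent and centered given $\mathcal F$.

Let $\psi(t)=Eg^c(\varepsilon,t)^2$. By (6), $\psi\le C\varphi$. Conversely, by (A3) and Chebyshev's inequality, the interval $|e|\le|t|+2\sqrt Lh$ carries at least three quarters of $\int|g(e,t)|\,de=|t|$. For $|t|=O(d)$ and large $n$, this interval lies in $I$. Cauchy–Schwarz then gives
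$$\psi(t)\ge c\varphi(t)-C_\gamma t^2\ge\tfrac c2\varphi(t).$$

If $y_1\ne0$, the first summand of $u^\circ$ vanishes. So $y_1=g^c(\varepsilon_1,U(X_1))$, where $U$ omits that summand and is independent of $(X_1,\varepsilon_1)$.

Given $U$ in the event of (12), $U(X_1)$ is Gaussian with $L^2$ norm of order $d$. Thus $xd\le|U(X_1)|\le d/x$ with probability at least $1-Cx$. Also $P(\|AZ_1\|^2\ge1/2)\ge c$ by Paley–Zygmund. Taking $x$ small yields
$$E\|AT(u^\circ)\|^2=n^{-1}E[\psi(U(X_1))\|AZ_1\|^2]\ge c\delta_n^2 .$$

For the fourth moment, delete one or two summands in the same way. By (6) and (12),
$$E[y_1^4\|AZ_1\|^4]\le C\varphi(d),\qquad E[y_1^2y_2^2\|AZ_1\|^2\|AZ_2\|^2]\le CE\varphi(\|U\|)^2\le C\varphi(d)^2 .$$
Conditional independence and $n\varphi(d)\ge1$ give $E\|AT(u^\circ)\|^4\le C\delta_n^4$. By Paley–Zygmund,
$$\liminf_nP\big(\|AT(u^\circ)\|\ge c\delta_n\big)\ge c, \tag{13}$$
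with $c$ independent of $\gamma$.

**Step 2: parts (a) and (b).** Apply Proposition 9 with this $u^\circ$ and $\rho=\gamma^{1/4}d$. The event in (i) fails with probability at most $C\gamma^{1/2}+o(1)$. Since $d^2=o(\varphi(d))$, (10) gives
$$E\Big\|\frac1n\sum_i\xi_iAZ_i\Big\|^2\le(C\gamma^{1/4}+o(1))\delta_n^2 .$$
Fix $\gamma$ small. Then (13) persists, with a smaller $c$, after adding this sum to $AT(u^\circ)$ and intersecting with the event in (i).

The remaining parts of $\mathcal R$ are $B(\hat u)$, $(\Delta-T)(\hat u)$ and the sum over $\mathcal S_0$. By (2), (5) and (8), their images under $A$ are $O_P(d^2)$. This is $o_P(\delta_n)$ when $D(h+d)\to0$, which proves (b).

By the proof of Theorem 3, the same three terms have norm $O_P(d^2\sqrt{\log(1/d)})$. This is $o_P(d^2/\sqrt{h+d})$, because $h=o(\sqrt d)$. Taking $A=D^{-1/2}\mathrm{Id}$ proves (a).

**Step 3: part (c).** Let $\chi$ be odd, smooth and compactly supported, with $|\chi|\le1/4$, $\chi'(0)=1$ and $\int_0^\infty\chi=0$. For large $\kappa$, put
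$$f(t)=\exp(-\pi t^2)+\chi(\kappa t).$$
This is a density with median zero, $f(0)=1$ and $f'(0)=\kappa$. It satisfies (A1) with $L$ independent of $\kappa$; only $L'$ grows.

Take $A\theta=\alpha=\langle(1,0),\theta\rangle$, so that $AZ=1$. For fixed $\kappa$, Taylor's formula gives
$$AB(\hat u)=\tfrac\kappa2\|\Sigma^{1/2}\hat u\|^2+O(h^2\|\hat u\|+\|\hat u\|^3)=\tfrac\kappa2\|\Sigma^{1/2}u^*\|^2+o_P(d^2).$$

The hypothesis gives $\delta_n=O(d^2)$. Apply (5), (8) and (10) with $u^\circ=0$, $\gamma=1/L$ and $\rho=Md$. The constants in these bounds and in (12) do not depend on $L'$. Hence there are $c_1,C_1,p_0>0$, independent of $\kappa$, such that for large $n$ the two bounds
$$AB(\hat u)\ge c_1\kappa d^2,\qquad |A\Delta(\hat u)|\le C_1d^2$$
hold together with probability at least $p_0$. By (3),
$$\liminf_nP\big(\mathcal R_\alpha\le-(c_1\kappa-C_1)d^2\big)\ge p_0. \tag{14}$$
Taking $\kappa$ large proves the first assertion.

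Now suppose $\liminf D^2/n>0$ and $h=o(n^{-1/4})$. Then $Dd\to\infty$, so (14) applies, and $\liminf\sqrt n\,d^2>0$. Also $\sqrt nAS_n\Rightarrow N(0,1/4)$. If $\sqrt n\hat\alpha$ had the same limit, then for every $x>0$,
$$\limsup_nP(\sqrt n|\mathcal R_\alpha|>x)\le2P(|N(0,1/4)|>x/2).$$
Choose $x$ so that the right side is below $p_0$, and then choose $\kappa$ large. This contradicts (14). ∎
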